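\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On well distributed geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\footnotesize
{\sc Abstract.}
A sequence is well distributed modulo one if it is equidistributed in long
blocks of consecutive terms, uniformly in the position of the block.
A geometric progression with integer ratio never has this property, and almost
no geometric progression has it. We show that well distributed geometric
progressions exist. The set of $\alpha>1$ for which $(\alpha^n)$ is well
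distributed has Hausdorff dimension one in every interval. For every $\alpha>1$
outside a set of dimension zero, the same holds for the set of $\xi$ for which
$(\xi\alpha^n)$ is well distributed. Both results extend to tuples of
consecutive terms. The proof imposes infinitely many constraints, one after the
other, on a recurrence with random errors. The main step shows that the
constraints already imposed cause no bias at any frequency.
\end{minipage}
\end{center}
\vskip0.4cm

\section{Introduction}

Write $\ee(x)=e^{2\pi ix}$ and $\T=\R/\Z$. A sequence $(x_n)$ in $\R^s$ is
\emph{well distributed} modulo one if
\begin{equation}\label{wd}
\lim_{N\to\infty}\ \sup_{m\ge 0}\
\Big|\frac1N\sum_{n=m+1}^{m+N}\ee(b\cdot x_n)\Big|=0
\end{equation}
for every non-zero $b\in\Z^s$. Equivalently, the proportion of
$x_{m+1},\dots,x_{m+N}$ lying in a given box of $\T^s$ tends to the volume of
the box, uniformly in $m$. The notion is due to Hlawka \cite{Hl} and Petersen
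\cite{Pe}; see \cite[Chapter 1]{KN}. The standard examples are $(n\theta)$ and
$(n^2\theta)$ with $\theta$ irrational.

For geometric progressions the classical results are negative. Dowidar and
Petersen \cite{DP} showed that $(\xi\alpha^n)$ is never well distributed if
$\alpha$ is an integer. For any fixed $\alpha>1$ it fails to be well
distributed for almost all $\xi$, see Murdoch \cite{Mu} and Zame \cite{Za}.
By Koksma's theorem \cite{Ko} the sequence $(\alpha^n)$ is uniformly
distributed for almost all $\alpha>1$. But Franklin \cite{Fr} proved that for
almost all $\alpha>1$ so are its $s$-tuples of consecutive terms, for every
$s$. Such a sequence has arbitrarily long runs near $0$, and so it is not well
distributed. These results leave open whether a geometric progression can be
well distributed at all. We know of no earlier example.

In this paper we answer the question in the affirmative. We call a real sequence
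$(x_n)$ \emph{$s$-well distributed} if the sequence of vectors
$(x_n,\dots,x_{n+s-1})$ is well distributed modulo one.

Some ratios have to be excluded. For an integer vector $h=(h_0,\dots,h_{m-1})$
put
$$
\kappa(h)=\sum_{i=0}^{m-1}\log(1+|h_i|).
$$
An infinite sequence of integers $(h_i)$ is called \emph{$\eps$-sparse} if
$$
\limsup_{m\to\infty}\ \frac1m\,\kappa(h_0,\dots,h_{m-1})\le\eps .
$$
Let $E_\eps$ consist of the interval $(1,e^{2\eps}]$ and of all
$\alpha>e^{2\eps}$ such that $\sum_{i\ge0}h_i\alpha^{-i}=0$ for some non-zero
$\eps$-sparse sequence. These sets decrease with $\eps$, and we put
$E=\bigcap_{\eps>0}E_\eps$. Dimension always means Hausdorff dimension, and
intervals have positive length.

\begin{theorem}\label{main}
Let $s$ be a positive integer.
\begin{itemize}
\item[(i)] The set $E$ has dimension $0$.
\vskip0.15cm
\item[(ii)] Let $\xi\ne0$ be real. The set of $\alpha$ such that
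$(\xi\alpha^n)$ is $s$-well distributed has dimension $1$ in every subinterval
of $(1,\infty)$.
\vskip0.15cm
\item[(iii)] Let $\alpha>1$, $\alpha\notin E$, and let $(a_n)$ be a sequence of
positive reals with $a_{n+1}/a_n\to\alpha$, for instance $a_n=\alpha^n$ or
$a_n=\lfloor\alpha^n\rfloor$. The set of $\xi$ such that $(\xi a_n)$ is
$s$-well distributed has dimension $1$ in every interval.
\end{itemize}
\end{theorem}

The exceptional set in (iii) can not be omitted, and no sequence is $s$-well
distributed for all $s$ at once. The set $E$ contains all algebraic numbers
greater than $1$. Thus (iii) says nothing about these, and we can not decide
whether it applies to a given constant such as $e$.

The closest earlier work concerns the avoidance of small intervals. Pollington
\cite{Po} and de Mathan \cite{dM} constructed sets of full dimension of
dilations of a lacunary sequence that are not dense modulo one. Peres and Schlag
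\cite{PS} improved the size of the avoided interval, and Bugeaud and
Moshchevitin \cite{BM} treated the powers $(\alpha^n)$. Constructions of this
kind can keep the average in \eqref{wd} below a given bound for one $b$ and one
large $N$. The difficulty is to go on. The numbers which satisfy this constraint
form a null set, and there is no obvious reason why any of them should even give
a uniformly distributed sequence. For an integer ratio none does.

In Section \ref{sparse_sec} we prove Theorem \ref{main} (i) and a lower bound
for sparse power series. In Section \ref{growth_sec} we describe constraints by
weights, and show that for suitable $\alpha$ the total weight grows at the same
rate as it would for independent random variables. This allows us to add a new
constraint to those already imposed. In Section \ref{values_sec} we deduce a
result on sequences of functions, which contains (ii) and (iii).

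\section{Proof of Theorem \ref{main} (i)}\label{sparse_sec}

The first lemma is a counting argument, similar in spirit to that of Erd\H{o}s
\cite{Er} and Kahane \cite{Ka} for Bernoulli convolutions.

\begin{lemma}\label{small}
For every $\beta>1$, the dimension of $E_\eps\cap[\beta,\infty)$ tends to $0$ as
$\eps\to0$.
\end{lemma}

\begin{proof}
Let $\eps<\min(\frac14,\frac18\log\beta)$ and $A=\eps^{-1/2}$. The number of
$h\in\Z^m$ with $\kappa(h)\le2\eps m$ is at most
$$
\sum_{h\in\Z^m}e^{A(2\eps m-\kappa(h))}=e^{\eta m},\qquad
\eta=2\sqrt\eps+\log\sum_{a\in\Z}(1+|a|)^{-A},
$$
and $\eta\to0$ as $\eps\to0$.

Let $\alpha\in E_\eps$, $\alpha\ge\beta$. Then $1/\alpha$ is a zero of a
non-zero power series $F(z)=\sum h_iz^i$ with $\eps$-sparse coefficients. So it
is a simple zero of the derivative $F^{(k)}$ for some $k\ge0$. Put
$F_m(z)=\sum_{i<m}h_iz^i$. Since $h_i=O(\beta^{i/4})$, we have
$$
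F^{(k)}-F_m^{(k)}=O(m^k\beta^{-5m/8})\quad\mbox{on } [0,\beta^{-7/8}].
$$
Hence for all large $m$ the polynomial $F_m^{(k)}$ changes sign within
$\beta^{-m/2}$ of $1/\alpha$. For large $m$ we also have
$\kappa(h_0,\dots,h_{m-1})\le2\eps m$. Thus $1/\alpha$ lies, for all large $m$,
within $\beta^{-m/2}$ of a set of at most $me^{\eta m}$ points, which depends
only on $\eps,k,m$. For fixed $k$, the numbers with this property form a set of
dimension at most $2\eta/\log\beta$. Taking the union over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Lemma \ref{small} the set $E\cap[\beta,\infty)$ has dimension $0$ for every
$\beta>1$, and $E$ is a countable union of such sets.
\end{proof}

The assumption $\alpha\notin E_\eps$ will be used only through the next lemma.

\begin{lemma}\label{compact}
Let $\alpha>1$, $\alpha\notin E_\eps$ and $K\ge1$. There is $\gamma>0$ such that
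$|\sum_{i\ge0}h_i\alpha^{-i}|\ge\gamma$ for every integer sequence $(h_i)$ with
$h_i\ne0$ for some $i\le K$ and
$$
\kappa(h_0,\dots,h_{m-1})\le\eps m+K\quad\mbox{for all } m\ge1 .
$$
\end{lemma}

\begin{proof}
These sequences satisfy $|h_i|\le e^{\eps(i+1)+K}$ and form a compact set in the
product topology. Since $\alpha>e^{2\eps}$, the sum is a continuous function on
this set. It has no zero there, because all the sequences are non-zero and
$\eps$-sparse.
\end{proof}

\section{On the growth of weights}\label{growth_sec}

In this section $s\ge1$ and $0<\eps\le1$ are fixed. All objects depend on a
parameter $\alpha>1$, which we omit from the notation.

Let $\Omega_\ell=\T^\ell\times[0,1]^\ell$, with coordinates indexed by
$0,\dots,\ell-1$. To a point $(y,t)\in\Omega_\ell$ we associate the recurrence
with errors
$$
z_{-1}=0,\qquad z_j=\alpha z_{j-1}+t_j\quad(0\le j<\ell).
$$
It satisfies $z_j=\xi(t)\alpha^j+O(1)$, where
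$\xi(t)=\sum_{i<\ell}t_i\alpha^{-i}$. This is the case of order one of the
Binet-type formula of Akiyama, Evertse and Peth\H{o} \cite[Theorem 1.1]{AEP}.
Our constraints will concern the vector
$$
x(y,t)=\big(y_j+\xi(t)\alpha^j\big)_{0\le j<\ell}\in\T^\ell .
$$
One should think of $y$ as the effect of earlier choices, over which we have no
control, and of $t$ as the present choice.

For continuous functions $F$ on $\Omega_\ell$ and $G$ on $\Omega_m$ we define
their \emph{concatenation} on $\Omega_{\ell+m}$ by
$$
(F*G)\big((y,y'),(t,t')\big)=F(y,t)\,G(y'',t'),\qquad
y''_j=y'_j+\xi(t)\alpha^{\ell+j}.
$$
This operation is bilinear and associative, and
$$
(F_1*G_1)(F_2*G_2)=(F_1F_2)*(G_1G_2).
$$
We write $F^{*n}$ for the concatenation of $n$ copies of $F$. Put
$$
Z_F(y)=\int_{[0,1]^\ell}F(y,t)\,dt,\quad U(F)=\max_yZ_{|F|}(y),\quad
M(F)=\int_{\T^\ell}Z_F(y)\,dy,
$$
and $V(F)=\min_yZ_F(y)$ if $F\ge0$. With $y''$ as above we have
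\begin{equation}\label{chain}
Z_{F*G}(y,y')=\int_{[0,1]^\ell}F(y,t)\,Z_G(y'')\,dt .
\end{equation}
Hence $M(F*G)=M(F)M(G)$ and $U(F*G)\le U(F)U(G)$. For $F\ge0$ we get
\begin{equation}\label{mult}
|Z_{F*G}|\le Z_F\,U(G),\qquad\mbox{and}\qquad
Z_{F*G}\ge Z_F\,V(G)\quad\mbox{if } G\ge0 .
\end{equation}

A \emph{monomial} on $\Omega_\ell$ is a function
$$
c(t)\,\ee\Big(\sum_{j<\ell}h_j(y_j+z_j)\Big),
$$
given together with a set $A\subseteq\{0,\dots,\ell-1\}$. Here $h\in\Z^\ell$,
and $c$ is a continuous function with $|c|\le1$ which depends only on the $t_i$
with $i\in A$. We call $h$ its \emph{frequency} and $\kappa(h)+\#A$ its
\emph{cost}. The product of two monomials is a monomial, whose cost is at most
the sum of the two costs. The concatenation of monomials with data $(h,A)$ and
$(h',A')$ is a monomial with frequency $(h,h')$ and set $A\cup(A'+\ell)$, because
$\xi(t)\alpha^{\ell+j}+z_j(t')=z_{\ell+j}(t,t')$.

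A \emph{$\sigma$-polynomial} on $\Omega_\ell$ is a finite linear combination of
monomials of cost at most $\sigma\ell$, in which the absolute values of the
coefficients have sum at most $e^{\sigma\ell}$. The product of a
$\sigma$-polynomial and a $\sigma'$-polynomial is a
$(\sigma+\sigma')$-polynomial.

Let $O\subseteq(1,\infty)$ be an open interval. A \emph{weight} of length $L$ is
a continuous function $w\ge0$ of $(\alpha,y,t)\in O\times\Omega_L$. We call it
\emph{admissible} on $O$ if there are real numbers $u,v,r,\sigma,C$ with
$$
r+u<2v,\qquad 0\le\sigma<\eps/2,\qquad C\ge1,
$$
such that for all $\alpha\in O$ and all $n\ge1$
\begin{itemize}
\item[(a)] $U(w^{*n})\le Ce^{unL}$ and $V(w^{*n})\ge C^{-1}e^{vnL}$;
\item[(b)] there is a $\sigma$-polynomial $T$ with $U(w^{*n}-T)\le Ce^{rnL}$.
\end{itemize}
Note that then $r<v\le u$. The constant weight $1$, of any length, is admissible
on $(1,\infty)$, with $u=v=\sigma=0$ and $r=-1$.

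Our first result says that the growth rate of an admissible weight does not
depend on $y$.

\begin{theorem}\label{growth}
Let $w$ be admissible on $O$ and let $\alpha\in O\setminus E_\eps$. Then
$$
\lim_{n\to\infty}U(w^{*n})^{1/n}=\lim_{n\to\infty}V(w^{*n})^{1/n}=M(w).
$$
\end{theorem}

It follows from an estimate for a single character.

\begin{lemma}\label{character}
Under the assumptions of Theorem \ref{growth}, let $L$ be the length of $w$, and
let $\chi(y,t)=\ee(h'\cdot y)$ with $h'\in\Z^L$, $h'\ne0$. Then
$Z_{w^{*n}*\chi}/Z_{w^{*n}}\to0$ uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By \eqref{chain}, if $|Z_{w^{*n}*\chi}|\le\delta Z_{w^{*n}}$
holds everywhere for one $n$, then it holds for all larger $n$. So it is enough
to find one such $n$.

For $j\ge0$ write $W_j=w^{*2^j}=T_j+R_j$, with $T_j$ as in (b). Take integers
$J>j_0\ge0$, and put $n=2^{J+1}-2^{j_0}$ and $\ell=nL$. Then
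$w^{*n}=W_J*\dots*W_{j_0}$, and by telescoping
$$
w^{*n}*\chi=T_J*\dots*T_{j_0}*\chi+\sum_{j=j_0}^JD_j,
$$
where
$$
D_j=W_J*\dots*W_{j+1}*R_j*T_{j-1}*\dots*T_{j_0}*\chi .
$$
We have $U(T_i)\le2Ce^{u2^iL}$. Apply both inequalities \eqref{mult} with
$F=W_J*\dots*W_{j+1}$, where $Z_F=1$ if $j=J$. This gives
$$
\frac{|Z_{D_j}|}{Z_{w^{*n}}}
\le\frac{U(R_j)\prod_{i=j_0}^{j-1}U(T_i)}{V(W_j*\dots*W_{j_0})}
\le C^2(2C)^j\,e^{(r+u-2v)2^jL}.
$$
Since $r+u<2v$, we can fix $j_0$ so large that the sum of these bounds over all
$j\ge j_0$ is less than $\delta/2$.

The function $T_J*\dots*T_{j_0}*\chi$ is a combination of monomials, and the
absolute values of its coefficients have sum at most $e^\ell$. Here $\chi$ is
viewed as a monomial whose set $A$ consists of all $L$ indices. Consider one of
these monomials, with data $(h,A)$, and read $h$ backwards. Suppose that the
first $m$ entries reach into the part belonging to $T_j$ and no further. Then
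$(2^j-2^{j_0})L<m$, so the value of $\kappa$ on these entries is at most
$$
\kappa(h')+\sigma(2^{j+1}-2^{j_0})L\le\eps m+K,\qquad
K=\kappa(h')+2^{j_0}L .
$$
This bound is also valid for $m\le L$, and one of the first $L$ entries is
non-zero. Thus Lemma \ref{compact} applies to every initial segment of length at
least $L$ of the reversed vector, extended by zeros. The constant $\gamma$ does
not depend on $J$. For $i<\ell$ we obtain
$$
|\eta_i|\ge\gamma\alpha^{\ell-i},\qquad\mbox{where }
\eta_i=\sum_{j\ge i}h_j\alpha^{j-i}.
$$
If $i\notin A$, then the monomial depends on $t_i$ only through the factor
$\ee(\eta_it_i)$, whose integral has absolute value at most $1/|\eta_i|$. Since
$\sigma<1/2$, there are at least $\ell/4$ indices $i\notin A$ with
$\ell-i\ge\ell/4$. Hence for large $J$
$$
|Z_{T_J*\dots*T_{j_0}*\chi}|\le e^\ell\big(\gamma\alpha^{\ell/4}\big)^{-\ell/4}
\le\frac{\delta}{2C}\,e^{v\ell}\le\frac\delta2\,Z_{w^{*n}},
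$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The continuous function $Z_w-M(w)$ on $\T^L$ is a uniform limit of linear
combinations of non-trivial characters. By \eqref{chain} and Lemma
\ref{character}, the quotient $Z_{w^{*(n+1)}}/Z_{w^{*n}}$ tends to $M(w)$
uniformly. As $V(w^{*n})>0$ for all $n$, this implies the theorem.
\end{proof}

We now turn to the constraints. A function on $\Omega_\ell$ is called
\emph{invariant} if it does not change when an $s$-periodic vector is added to
$y$. Concatenations of invariant functions are invariant. Given a non-zero
$b\in\Z^s$, we put for $x\in\T^\ell$ and $0\le a<s$
$$
S_a(x)=\sum_{\substack{0\le j\le\ell-s\\ j\equiv a\ ({\rm mod}\ s)}}
\ee(b_0x_j+\dots+b_{s-1}x_{j+s-1}).
$$
Adding the periodic vector with period $c\in\T^s$ to $x$ multiplies $S_a(x)$ by
a non-trivial character of $c$. So a bound on $|S_a|$ is an invariant condition,
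while $M\big(F\cdot S_a(x(y,t))\big)=0$ for every invariant $F$. Theorem
\ref{growth} will transfer this absence of bias from the average over $y$ to
every single $y$.

\begin{theorem}\label{constraint}
Let $w$ be an invariant weight of length $L$ which is admissible on $O$. Let
$\alpha_0\in O\setminus E_\eps$ and $\delta>0$, and assume that
$V(w)>e^{-\delta L}$ at $\alpha_0$. Let $b\in\Z^s$ be non-zero and let
$0<\eta\le1$. Then there are $N\ge2$, an open interval $O'$ with
$\alpha_0\in O'\subseteq O$, and an invariant weight $w'$ of length $\ell=NL$,
admissible on $O'$, such that for all $\alpha\in O'$
\begin{itemize}
\item[(i)] $w'\le w^{*N}$ and $V(w')>e^{-\delta\ell}$;
\item[(ii)] if $w'(y,t)>0$, then $|S_a(x(y,t))|\le\eta\ell$ for $0\le a<s$.
\end{itemize}
\end{theorem}

For the proof we need that admissibility survives small perturbations. The
argument is a truncated inclusion-exclusion, as in Brun's sieve. For a smooth
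function $\Psi$ on $\T^\ell$ put
$$
\|\Psi\|=\sum_{h\in\Z^\ell}|\widehat\Psi(h)|\,e^{\kappa(h)},\qquad
\psi(y,t)=\Psi(x(y,t)).
$$

\begin{lemma}\label{perturb}
Let $w$ be a weight of length $L$ which is admissible on $O$. Let
$\alpha_0\in O\setminus E_\eps$, and let $p$ be the value of $L^{-1}\log M(w)$ at
$\alpha_0$. Given $B,c_0,\tau_0>0$, the following holds for all sufficiently
large $N$, where $\ell=NL$. Let $\Psi:\T^\ell\to[-1,1]$ be smooth, and assume
that
$$
\|\Psi\|\le e^{B\ell},\qquad U(w^{*N}\psi)\le e^{(p-c_0)\ell}\ \mbox{ at }
\alpha_0 .
$$
Then $w'=w^{*N}(1+\psi)$ is admissible on an open interval containing
$\alpha_0$, and $V(w')\ge e^{(p-\tau_0)\ell}$ on this interval.
\end{lemma}

\begin{proof}
Let $u,v,r,\sigma,C$ be the constants belonging to $w$. Since
$V(w^{*n})\le M(w)^n$, we have $r<v\le p$. Choose $\sigma'>0$ with
$\sigma+\sigma'<\eps/2$ and $r+\sigma'<p$, and put
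$$
\vartheta=\frac{\sigma'}{8(B+1)},\quad
c=\min\Big(\vartheta c_0,\frac{\sigma'}4,p-r-\sigma'\Big),\quad
\tau=\min\Big(\tau_0,\frac c8\Big).
$$
We have $V(w')\ge V(w^{*N})-U(w^{*N}\psi)$. So by Theorem \ref{growth}, if $N$ is
large, then $e^{\tau\ell}\ge2$ and
\begin{equation}\label{three}
\begin{gathered}
U(w^{*N})<e^{(p+\tau)\ell},\qquad U(w^{*N}\psi)<e^{(p+\tau-c_0)\ell},\\
V(w')>e^{(p-\tau)\ell}
\end{gathered}
\end{equation}
at $\alpha_0$. By continuity \eqref{three} holds on an open interval
$O'\subseteq O$ containing $\alpha_0$. On $O'$ the weight $w'$ satisfies (a) with
$u'=p+2\tau$ and $v'=p-\tau$.

To verify (b), let $\alpha\in O'$, $n\ge1$ and $\Lambda=n\ell$. We have
$$
(w')^{*n}=w^{*nN}\sum_{S\subseteq\{1,\dots,n\}}\psi_S,
$$
where $\psi_S$ is the concatenation of $n$ functions on $\Omega_\ell$, equal to
$\psi$ at the places in $S$ and to $1$ elsewhere. By \eqref{three},
\begin{equation}\label{many}
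U\Big(w^{*nN}\sum_{\#S>\vartheta n}\psi_S\Big)
\le2^ne^{(p+\tau-\vartheta c_0)\Lambda}\le e^{(p+2\tau-c)\Lambda}.
\end{equation}
In the other terms we expand $\Psi$ into its Fourier series. Each function
$\ee(h\cdot x(y,t))$ is a monomial with frequency $h$ and $\#A=\ell$, and $1$ is a
monomial of cost $0$. Hence $\sum_{\#S\le\vartheta n}\psi_S$ is a series of
monomials with $\#A\le\vartheta\Lambda$, whose coefficients $\beta_\nu$ and
frequencies $h^{(\nu)}$ satisfy
$$
\sum_\nu|\beta_\nu|\,e^{\kappa(h^{(\nu)})}\le2^ne^{B\vartheta\Lambda}
\le e^{\sigma'\Lambda/4}.
$$
The finitely many terms with $\kappa(h^{(\nu)})\le\sigma'\Lambda/2$ form a
$\sigma'$-polynomial $T'$. The sum $R'$ of the others satisfies
$|R'|\le e^{-\sigma'\Lambda/4}$, so that
\begin{equation}\label{tail}
U(w^{*nN}R')\le e^{(p+\tau-c)\Lambda}.
\end{equation}
Finally, let $T$ be the $\sigma$-polynomial given by (b) for $w^{*nN}$. Since
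$|T'|\le e^{\sigma'\Lambda}$,
\begin{equation}\label{old}
U\big((w^{*nN}-T)T'\big)\le Ce^{(r+\sigma')\Lambda}\le Ce^{(p-c)\Lambda}.
\end{equation}
By \eqref{many}--\eqref{old}, the weight $w'$ satisfies (b) with the
$(\sigma+\sigma')$-polynomial $TT'$, the constant $C+2$ and $r'=p+2\tau-c$. It
remains to note that $r'+u'-2v'=6\tau-c<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constraint}]
Let $p$ be as in Lemma \ref{perturb}. Then $p>-\delta$, because $M(w)\ge V(w)$.

Fix a smooth probability density $\varphi$ on $\T$, supported within distance
$\eta/(8\pi\sum_i|b_i|)$ of $0$. For $\ell=NL$, let $-\Psi$ be the convolution on
$\T^\ell$ of $\varphi(x_0)\cdots\varphi(x_{\ell-1})$ with the indicator function
of the set $\{\max_a|S_a|\ge3\eta\ell/4\}$. Then $-1\le\Psi\le0$, the function
$\psi$ is invariant, and
$$
\Psi=-1\ \mbox{ if }\max_a|S_a|\ge\eta\ell,\qquad
\Psi=0\ \mbox{ if }\max_a|S_a|<\eta\ell/2 .
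$$
Further $|\widehat\Psi(h)|\le\prod_j|\widehat\varphi(h_j)|$, so
$\|\Psi\|\le e^{B\ell}$ with $B$ independent of $N$. We take
$w'=w^{*N}(1+\psi)$. By Lemma \ref{perturb}, with $\tau_0<p+\delta$, it suffices
to find $c_0>0$ such that
\begin{equation}\label{rare}
U(w^{*N}\psi)\le e^{(p-c_0)\ell}\quad\mbox{at }\alpha_0
\end{equation}
for infinitely many $N$. We use the exponential moment method. From now on
$\alpha=\alpha_0$.

Fix a large multiple $N_0$ of $s$, and put $\ell_0=N_0L$ and
$\lambda=e^{-\ell_0}$. For $0\le a<s$ and a fourth root of unity $\zeta$ let
$G_{a,\zeta}=\ell_0^{-1}\operatorname{Re}(\zeta S_a)$ on $\T^{\ell_0}$, and
$$
w_{a,\zeta}(y,t)=w^{*N_0}(y,t)\,\big(1+\lambda G_{a,\zeta}(x(y,t))\big).
$$
We have $|G_{a,\zeta}|\le1$ and $\|G_{a,\zeta}\|\le e^{\kappa(b)}$. If $N_0$ is
large, then $\lambda U(w^{*N_0})\le e^{(p-1/2)\ell_0}$ by Theorem \ref{growth},
and by Lemma \ref{perturb} each $w_{a,\zeta}$ is admissible near $\alpha_0$. The
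invariance of $w$ gives $M(w_{a,\zeta})=M(w^{*N_0})=e^{p\ell_0}$. Applying
Theorem \ref{growth} to $w_{a,\zeta}$ we get
\begin{equation}\label{tilt}
U(w_{a,\zeta}^{*n})=e^{p\ell_0n+o(n)}\quad\mbox{as } n\to\infty .
\end{equation}

Now let $N=nN_0$, $(y,t)\in\Omega_\ell$ and $x=x(y,t)$. The $n$ factors of
$w_{a,\zeta}^{*n}(y,t)$ evaluate $G_{a,\zeta}$ at the vectors
$x^{(0)},\dots,x^{(n-1)}$ given by
$$
x^{(q)}_j=y_{q\ell_0+j}+\alpha^{q\ell_0+j}\sum_{i<(q+1)\ell_0}t_i\alpha^{-i}
\qquad(0\le j<\ell_0).
$$
Denoting by $d$ the distance on $\T$, we have
\begin{equation}\label{subblock}
\sum_{j<\ell_0}d\big(x^{(q)}_j,x_{q\ell_0+j}\big)
\le\Big(\frac{\alpha}{\alpha-1}\Big)^2 .
\end{equation}
Since $s$ divides $\ell_0$, it follows that
$|S_a(x)-\sum_qS_a(x^{(q)})|\le C_1n$, where $C_1$ depends only on $b$ and
$\alpha_0$. We may assume that $C_1/\ell_0\le\eta/8$ and $\lambda\le\eta/16$.

If $\psi(y,t)\ne0$, then $\operatorname{Re}(\zeta S_a(x))\ge\eta\ell/4$ for some
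$a$ and $\zeta$, whence $\sum_qG_{a,\zeta}(x^{(q)})\ge\eta n/8$. Using
$\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we obtain
$$
\prod_{q<n}\big(1+\lambda G_{a,\zeta}(x^{(q)})\big)\ge e^{\lambda\eta n/16}.
$$
Therefore
$$
w^{*N}|\psi|\le e^{-\lambda\eta n/16}\sum_{a,\zeta}w_{a,\zeta}^{*n}.
$$
Together with \eqref{tilt} this gives \eqref{rare} for all large $n$, with
$c_0=\lambda\eta/(32\ell_0)$.
\end{proof}

\section{Well distributed values}\label{values_sec}

As in Koksma's metric theorem \cite{Ko}, it is convenient to treat $(\xi a_n)$
and $(\xi\alpha^n)$ together, as values of a sequence of functions at a point.

\begin{theorem}\label{general}
Let $I$ be a compact interval, and let $f_1,f_2,\dots$ be twice continuously
differentiable functions on $I$ with $f_n'>0$ and $f_n''/f_n'=O(n)$ uniformly on
$I$. Assume that $f_{n+1}'/f_n'$ converges uniformly to a function
$\varrho:I\to(1,\infty)$, and that $\varrho^{-1}(E_\eps)$ has dimension less
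than $1$ for some $\eps>0$. Then for every $s\ge1$, the set of $\theta\in I$ such
that $(f_n(\theta))$ is $s$-well distributed has dimension $1$.
\end{theorem}

We shall construct a random point of $I$ and prove two lemmas about it. We may
assume that $\eps\le1$. Choose $1<\beta<\beta_1$ with $\beta<\varrho<\beta_1$ on
$I$, and put $K=\beta/(\beta-1)$. Then $0\le\xi(t)\le K$ whenever
$\alpha\in\varrho(I)$. The minimum $\mu_n$ of $f_n'$ on $I$ grows exponentially.
So there is $n_0$ such that for $n\ge n_0$ we have $8K^2/\mu_n<|I|/2$ and
\begin{equation}\label{distortion}
\beta\le\frac{f_{n+1}'}{f_n'}\le\beta_1,\qquad
f_n'(\theta)\le2f_n'(\theta')\ \mbox{ if }\ |\theta-\theta'|\le\frac{8K^2}{\mu_n}.
\end{equation}
Fix a small $\delta>0$. By the mean value theorem, for every $L$ there is an
integer $n(L)\ge\max(n_0,L/\delta)$ such that
\begin{equation}\label{linear}
\Big|f_{n+j}\Big(\theta+\frac{\xi}{f_n'(\theta)}\Big)-f_{n+j}(\theta)
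-\xi\varrho(\theta)^j\Big|\le\frac1L
\end{equation}
for $n\ge n(L)$, $0\le j<L$ and $0\le\xi\le K$, provided that both arguments lie
in $I$.

Let $b^{(1)},b^{(2)},\dots$ be a sequence of non-zero vectors of $\Z^s$ in which
every such vector occurs infinitely often. We build a tree of pairs $(w,O)$. In
each of them $w\le1$ is an invariant weight of some length $L$, admissible on
$O$, with $V(w)>e^{-\delta L}$ on $O$. The root, of level $0$, consists of the
interval $(1,\infty)$ and the constant weight $1$ of a length $L_0$ with
$e^{\delta L_0}\ge32K^2$. Given a pair $(w,O)$ of level $k-1$, we apply Theorem
\ref{constraint} with $b=b^{(k)}$ and $\eta=1/k$ at every
$\alpha_0\in O\setminus E_\eps$. From the resulting pairs $(w',O')$ we select a
countable family whose intervals cover $O\setminus E_\eps$, and we enumerate it.
These are the children of $(w,O)$.

A \emph{state} consists of a point $\theta\in I$, an index $n$ and a pair $(w,O)$
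of the tree. We start from the midpoint of $I$, the index $n(L_0)$ and the root.
One step consists of two parts.
\begin{itemize}
\item[(1)] Put $I(\theta,n)=[\theta,\theta+2K^2/f_n'(\theta)]$. If the current
pair has a child $(w',O')$, of length $L'$, with $n\ge n(L')$ and
$\varrho(I(\theta,n))\subseteq O'$, then replace it by the first such child.
\item[(2)] Let $w$ now be the current weight and $L$ its length. Put
$\alpha=\varrho(\theta)$ and $y_j=f_{n+j}(\theta)$ modulo $1$, for $0\le j<L$.
Choose $t\in[0,1]^L$ at random with density $w(y,t)/Z_w(y)$. Replace $\theta$ by
$\theta+\xi(t)/f_n'(\theta)$ and $n$ by $n+L$.
\end{itemize}

All points which come after a state with point $\theta$ and index $n$ lie in
$I(\theta,n)$. Indeed, as long as this holds, \eqref{distortion} shows that the
step made at an index $m\ge n$ has size at most $2K\beta^{n-m}/f_n'(\theta)$, and
the sum of these bounds is at most $2K^2/f_n'(\theta)$. In particular the points
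stay in $I$, and $\varrho(\theta)$ always belongs to the current interval $O$.
Thus the process is well defined, and its points converge to a limit
$\theta_\infty$, which lies in all the intervals $I(\theta,n)$.

\begin{lemma}\label{frostman}
Let $c=(2+\log\beta_1)/\log\beta$ and assume that $c\delta<1$. Uniformly for
$a\in I$ and $r>0$, the probability that $|\theta_\infty-a|\le r$ is
$O(r^{1-c\delta})$.
\end{lemma}

\begin{proof}
Call a state \emph{close} if $|\theta-a|\le8K^2/f_n'(a)$. In part (2) the density
of $t$ is at most $e^{\delta L}$. Under Lebesgue measure $\xi(t)$ has density at
most $1$, since $t_0$ is uniform. So the next point has conditional density at
most $e^{\delta L}f_n'(\theta)$. By \eqref{distortion}, a close state is followed
by a close state with conditional probability at most
$$
32K^2e^{\delta L}\frac{f_n'(a)}{f_{n+L}'(a)}\le
e^{2\delta L}\frac{f_n'(a)}{f_{n+L}'(a)} .
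$$
Let $X=e^{-2\delta n}f_n'(a)$ if all states up to the present one are close, and
$X=0$ otherwise. We have shown that $X$ is a non-negative supermartingale.

Let $m\ge n(L_0)$, and suppose that $|\theta_\infty-a|\le1/f_m'(a)$. Every state
with $n\le m$ satisfies $|\theta-a|\le2K^2/f_n'(\theta)+1/f_n'(a)$, and hence it
is close by \eqref{distortion}. Each step has $L\le\delta n$, so the last of these
states has $n\ge(1-\delta)m$. In that state
$X\ge(e^2\beta_1)^{-\delta m}f_m'(a)$. By the maximal inequality, this happens
with probability
$$
O\big((e^2\beta_1)^{\delta m}/f_m'(a)\big)=O\big(f_m'(a)^{-1+c\delta}\big),
$$
where we used $\beta^m=O(f_m'(a))$. The radii $1/f_m'(a)$ have bounded successive
quotients, so the lemma follows.
\end{proof}

\begin{lemma}\label{limit}
With probability $1$ the following holds: if the level of the current pair tends
to infinity, then $(f_n(\theta_\infty))$ is $s$-well distributed.
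\end{lemma}

\begin{proof}
With probability $1$ we have $w(y,t)>0$ in every step. Consider a step of length
$L$, from the point $\theta$ and index $n$ to the point $\theta'$. Since
$\theta_\infty\in I(\theta',n+L)$, we get from \eqref{distortion}
$$
|f_{n+j}(\theta_\infty)-f_{n+j}(\theta')|\le4K^2\beta^{j-L}\qquad(0\le j<L).
$$
Together with \eqref{linear} this gives, for $x=x(y,t)$,
\begin{equation}\label{shadow}
\sum_{j<L}d\big(f_{n+j}(\theta_\infty),x_j\big)\le1+4K^3 .
\end{equation}

Let $k\ge1$, and let $w_k$ be the weight of level $k$ visited by the process, of
length $L_k$. By Theorem \ref{constraint} (i), every later weight is at most a
concatenation of copies of $w_k$. So every later step splits into blocks of
length $L_k$, on each of which the corresponding factor $w_k$ is positive. Each
block therefore carries a vector which satisfies Theorem \ref{constraint} (ii)
with $b=b^{(k)}$ and $\eta=1/k$. By \eqref{subblock}, with $L_k$ in place of
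$\ell_0$, and by \eqref{shadow}, the sum of the distances between its entries and
the corresponding terms $f_n(\theta_\infty)$ is at most $6K^3$. Hence the sum of
$$
\ee\big(b_0f_n(\theta_\infty)+\dots+b_{s-1}f_{n+s-1}(\theta_\infty)\big)
$$
over the indices $n$ of one block has absolute value at most $sL_k/k+C_b$, where
$C_b=s+12\pi K^3\sum_i|b_i|$.

These blocks partition the set of all sufficiently large indices. So the upper
limit of the supremum in \eqref{wd} is at most $s/k+C_b/L_k$. Every non-zero $b$
equals $b^{(k)}$ for arbitrarily large $k$, and $L_k\ge2^k$. This proves
\eqref{wd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\delta$ so small that $1-c\delta$ is positive and exceeds the dimension of
$\varrho^{-1}(E_\eps)$. By Lemma \ref{frostman}, the distribution of
$\theta_\infty$ gives measure zero to every set of dimension less than
$1-c\delta$. In particular $\varrho(\theta_\infty)\notin E_\eps$ with probability
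$1$.

Suppose that the process stays at a pair $(w,O)$ for ever. Then
$\varrho(\theta_\infty)\in O$. If $\varrho(\theta_\infty)\notin E_\eps$, then it
lies in the open interval $O'$ of some child. The intervals $I(\theta,n)$ shrink
to $\theta_\infty$ and $n$ tends to infinity, so this child eventually satisfies
the conditions in part (1), a contradiction. Hence with probability $1$ the level
tends to infinity, and by Lemma \ref{limit} the sequence $(f_n(\theta_\infty))$
is $s$-well distributed. The set of points with this property therefore has
dimension at least $1-c\delta$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
In (ii) we may assume that $\xi>0$. Take $f_n(\theta)=\xi\theta^n$ on a compact
interval $I\subset(1,\infty)$. Then $f_n''/f_n'=(n-1)/\theta$ and
$\varrho(\theta)=\theta$, and by Lemma \ref{small} the set $I\cap E_\eps$ has
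dimension less than $1$ for small $\eps$. In (iii) take $f_n(\theta)=a_n\theta$
on any compact interval. Then $\varrho$ is the constant $\alpha$, and
$\varrho^{-1}(E_\eps)$ is empty for small $\eps$. In both cases Theorem
\ref{general} applies.
\end{proof}

We note a consequence for integer parts of powers.

\begin{cor}
Let $q\ge2$ and $s\ge1$ be integers. Every subinterval of $(1,\infty)$ contains a
set of dimension $1$ of numbers $\alpha$ with the following property. Each word
of length $s$ over $\Z/q\Z$ occurs in the sequence
$(\lfloor\alpha^n\rfloor\bmod q)$ with frequency $q^{-s}$, uniformly over all
long blocks of indices. In particular it occurs with bounded gaps.
\end{cor}

\begin{proof}
For $0\le a<q$ we have $\lfloor\alpha^n\rfloor\equiv a\pmod q$ if and only if the
fractional part of $\alpha^n/q$ lies in $[a/q,(a+1)/q)$. Apply Theorem
\ref{main} (ii) with $\xi=1/q$.
\end{proof}

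\begin{rem}
Some exceptional set is needed in Theorem \ref{main} (iii). The argument for
integer ratios extends to any $\alpha>1$ such that $\alpha^k=q$ is an integer for
some $k\ge1$. Indeed, if $(\xi\alpha^n)$ is dense modulo one, then for every $N$
one of its terms lies within $q^{-N}/(4k)$ of an integer. Among the next $kN$
terms at least $N$ lie within $1/(4k)$ of an integer. This is twice the
proportion required by well distribution.
\end{rem}

\begin{rem}
The sets in Theorem \ref{main} (ii) and (iii) must depend on $s$. An $s$-well
distributed sequence contains $s$ consecutive terms with fractional parts in
$[0,1/2)$. If this holds for all $s$, then the sequence is not even $1$-well
distributed.
\end{rem}

\end{document}
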